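\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\GM}[1]{\mathrm{GM}(#1)}
\newcommand{\KS}[1]{\mathrm{KS}(#1)}
\newcommand{\Z}{\mathbb{Z}}

\title{An elementary classification of the cubic graphs\\
with no eigenvalues in $(-1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Royle proved that the connected cubic graphs with no eigenvalues in
$(-1,1)$ form two infinite families together with $14$ sporadic graphs. Their
proof uses the classification of graphs with least eigenvalue at least $-2$, the
table of regular exceptional graphs, and computer searches. We give a
self-contained proof that uses none of these. The main tool is that a vector whose
length is preserved by the adjacency matrix $A$ of such a graph is fixed by $A^2$.
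Applied to vectors with two, four or six non-zero entries, this allows the graph
to be reconstructed by hand.

\medskip\noindent\emph{MSC2020:} 05C50.

\noindent\emph{Keywords:} cubic graph, graph eigenvalues, spectral gap set.
\end{abstract}

\section{Introduction}

We give an elementary proof of the following theorem. The graphs in it are
defined in Section~\ref{sec:graphs}.

\begin{theorem}[Guo and Royle \cite{GR}]\label{main}
A connected cubic graph has no eigenvalues in $(-1,1)$ if and only if it is
$\GM{k}$ or $\KS{k}$ for some $k\ge2$, or one of the $14$ graphs in
Table~\ref{tab}.
\end{theorem}

The interval $(-1,1)$ is of interest for two reasons. Koll\'ar and Sarnak
\cite{KS} call an open subset of $[-3,3]$ a \emph{gap set} if infinitely many
connected cubic graphs have no eigenvalue in it. Their graphs $\KS{k}$, and the
earlier graphs $\GM{k}$ of Guo and Mohar \cite{GM}, show that $(-1,1)$ is a gap
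set, and Guo and Royle deduced from Theorem~\ref{main} that it is a maximal one.
The interval also arises in H\"uckel theory through the median eigenvalues of a
graph. These lie in $[-1,1]$ for every connected subcubic graph except the Heawood
graph, as shown by Mohar \cite{Moh} for bipartite graphs and by Acharya, Jeter and
Jiang \cite{AJJ} in general.

The proof in \cite{GR} starts from the observation, credited there to McKay, that
$A^2-I$ must be positive semidefinite. For a bipartite graph of girth at least $6$
this says that the distance-two graph has least eigenvalue at least $-2$. By the
theorem of Cameron, Goethals, Seidel and Shult \cite{CGSS}, its components are line
graphs, cocktail party graphs or exceptional graphs. The first kind are treated by
a case analysis, the second by computation, and the third by testing $40$ graphs
from the tables of Bussemaker, Cvetkovi\'c and Seidel \cite{BCS} for triangle
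decompositions. The non-bipartite sporadic graphs are then found by a computer
search through $4681$ cubic graphs. Huang and Jiang \cite{HJ} have since settled
the subcubic graphs that are not cubic. They also use \cite{CGSS}, and they take
the cubic case from \cite{GR}.

We keep three ideas from \cite{GR}: the matrix $A^2-I$, the distance-two graph with
its language of points and lines, and the bipartite double. The classification
theorem, the tables and the searches are replaced by a study of one induced
$4$-cycle in the distance-two graph. Such a cycle always forces a second one beside
it. Either this repeats until the graph closes up into a torus, or it stops and
exposes one particular subgraph on $18$ vertices, which has just four completions.
Quadrangles and claws are classical tools for least eigenvalue $-2$; see Seidel
\cite{Sei} and \cite[Section 3.12]{BCN}. Guo and Royle \cite{GR2} also grow a graph
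from the outside neighbours of a cycle in their work on the interval $(-2,0)$.

Section~\ref{sec:graphs} constructs the graphs and verifies that they have no
eigenvalues in $(-1,1)$. The converse is proved in Section~\ref{sec:four} for
graphs with a $4$-cycle, in Section~\ref{sec:six} for the other bipartite graphs,
and in Section~\ref{sec:nonbip} for the rest. Section~\ref{sec:gap} recovers the
maximality of the gap set.

\section{The graphs}\label{sec:graphs}

Graphs are finite and simple, and $A$ denotes the adjacency matrix. We identify a
vertex $v$ with its characteristic vector, so $Av$ is the sum of the neighbours of
$v$. Call a graph \emph{gapped} if it has no eigenvalues in $(-1,1)$, or
equivalently if $\|Ax\|\ge\|x\|$ for all complex vectors $x$. In a cubic bipartite
graph it suffices to test vectors supported on one colour class, because the two
diagonal blocks of $A^2$ are $CC^T$ and $C^TC$ for a square matrix $C$.

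\subsection{Two infinite families}

Take disjoint pairs of vertices $P_1,\dots,P_{2k}$. Join $P_{2i-1}$ completely to
$P_{2i}$ for $i\le k$, and join $P_{2i}$ to $P_{2i+1}$ by a perfect matching for
$i<k$. Adding a perfect matching between $P_{2k}$ and $P_1$ gives the Guo--Mohar
graph $\GM{k}$. Adding instead one edge inside $P_1$ and one inside $P_{2k}$ gives
the Koll\'ar--Sarnak graph $\KS{k}$. Thus $\GM2$ is the cube, and $\KS1$ is $K_4$,
which we count as sporadic.

\begin{lemma}\label{families}
The graphs $\GM{k}$ $(k\ge2)$ and $\KS{k}$ $(k\ge1)$ are gapped.
\end{lemma}

\begin{proof}
The vectors that sum to zero on each pair, and the vectors that are constant on
each pair, form complementary $A$-invariant subspaces. On the first, the complete
joins contribute nothing and the other edges form a perfect matching, so $A$
preserves length. On the second, $A$ acts as $2S+T$, where $S$ and $T$ are
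involutory permutation matrices indexed by the pairs. Hence
$\|Ax\|\ge2\|x\|-\|x\|$.
\end{proof}

\subsection{Sporadic graphs}\label{sec:sporadic}

\begin{table}[ht]
\centering
\begin{tabular}{ccll}
\toprule
Vertices & Bipartite & Description & Construction\\
\midrule
4  & & $K_4$ & $\KS1$\\
10 & & Petersen graph & quotient of $Q_{20}$\\
10 & & $K_{3,3}$, two vertices of one colour truncated & quotient of $Q_{20}$\\
12 & & Petersen graph, one vertex truncated & quotient of $Q_{24}$\\
12 & & $K_{3,3}$, one colour class truncated & quotient of $Q_{24}$\\
14 & \checkmark & Heawood graph & Fano plane\\
16 & \checkmark & M\"obius--Kantor graph & $T(2,4)$\\
16 & & Cube, one colour class truncated & quotient of $T(4,4)$\\
20 & \checkmark & Desargues graph & $Q_{20}$\\
20 & \checkmark & Its cospectral mate & $Q'_{20}$\\
24 & \checkmark & Double of either $12$-vertex graph & $Q_{24}$\\
24 & \checkmark & Bicirculant & $T(3,1)$\\
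32 & \checkmark & Unnamed graph & $Q_{32}$\\
32 & \checkmark & Double of the non-bipartite $16$-vertex graph & $T(4,4)$\\
\bottomrule
\end{tabular}
\caption{The sporadic graphs. Truncation replaces a vertex by a triangle.}
\label{tab}
\end{table}

The Heawood graph is the incidence graph of the Fano plane. It is gapped because
each block of $A^2$ is $2I+J$, where $J$ is the all-ones matrix. The other
bipartite graphs in Table~\ref{tab} come from two constructions.

\paragraph{Tori.}
Let $k\ge2$ and $c\in\Z_8$ with $c\equiv k\pmod2$. Let $\Lambda$ be the group of
order $4k$ consisting of the pairs $(i,j)\in\Z_8\times\Z$ with $i\equiv j\pmod 2$,
subject to $(i,j+k)=(i+c,j)$. The graph $T(k,c)$ has two vertices $(i,j)$ and
$[i,j]$ for each element of $\Lambda$, and
\begin{equation}\label{eq:torus}
[i,j]\quad\text{is adjacent to}\quad(i,j),\ (i-1,j+1),\ (i+1,j+1).
\end{equation}
Negating $i$ shows that $T(k,c)\cong T(k,-c)$.

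\begin{lemma}\label{tori}
$T(k,c)$ is gapped if and only if $(k,c)$ is $(2,\pm2)$, $(2,4)$, $(3,\pm1)$ or
$(4,4)$.
\end{lemma}

\begin{proof}
The characters of $\Lambda$ are $\chi(i,j)=\xi^iz^j$ with $\xi^8=1$ and
$z^k=\xi^c$, and the entry of $A\chi$ at $[i,j]$ is
$(1+(\xi+\bar\xi)z)\chi(i,j)$. So the graph is gapped exactly when all these
multipliers have modulus at least $1$. This is automatic if $|\xi+\bar\xi|$ is $0$
or $2$. Otherwise, by negating or conjugating $(\xi,z)$, we may take
$\arg\xi=45^\circ$. The condition $|1+\sqrt2z|\ge1$ then says that none of the
angles $(45c+360m)/k$, for $m\in\Z$, lies strictly between $135$ and $225$ degrees.
Their spacing forces $k\le4$, and $k=2,3,4$ give the stated values of $c$.
\end{proof}

The elements $t=(1,1)$ and $t'=(-1,1)$ generate $\Lambda$, and $T(k,c)$ is the
incidence graph of the translates of $\{0,t,t'\}$. In $T(2,2)$ we have $2t'=0$,
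which gives a $4$-cycle. In $T(2,4)$ we have $t'=3t$, and in $T(3,1)$ we have
$t=-2t'$. These two graphs therefore come from the translates of $\{0,1,3\}$ in
$\Z_8$ and $\Z_{12}$; they are the M\"obius--Kantor graph and the bicirculant of
\cite{GR}. In $T(4,4)$ the group is $\Z_4^2$, with basis $t,t'$.

\paragraph{Completions of a subdivided prism.}
Let $Q$ consist of two hexagons $u_0\dots u_5$ and $v_0\dots v_5$ and six paths
$u_im_iv_i$, with indices in $\Z_6$ (Figure~\ref{fig:Q}). We complete $Q$ to a
cubic bipartite graph in four ways.
\begin{itemize}
\item $Q_{20}$: add $p$ adjacent to $m_1,m_3,m_5$ and $q$ adjacent to
$m_0,m_2,m_4$.
\item $Q'_{20}$: add $p$ adjacent to $m_1,m_5$ and $q$ adjacent to $m_2,m_4$, and
add the edges $pq$ and $m_0m_3$.
\item $Q_{24}$: add a hexagon $n_0\dots n_5$ and the edges $m_in_i$.
\item $Q_{32}$: add paths $m_in_io_i$, the edges $n_0n_1,n_2n_3,n_4n_5$ and
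$o_0o_3,o_1o_4,o_2o_5$, a vertex $p$ adjacent to $o_1,o_3,o_5$, and a vertex $q$
adjacent to $o_0,o_2,o_4$.\footnote{Number the outer cycle in the drawing of the
unnamed graph in \cite{GR} anticlockwise from $0$ to $31$, starting just right of
the top. Then $(u_i)=(5,6,25,24,3,4)$ and $(v_i)=(9,8,27,28,29,30)$ identify it
with $Q_{32}$.}
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[every node/.style={circle,draw,fill=white,inner sep=0pt,
minimum size=6mm,font=\scriptsize}]
\foreach \i in {0,...,5}{
  \node (u\i) at (60*\i:1) {$u_\i$};
  \node (m\i) at (60*\i:1.9) {$m_\i$};
  \node (v\i) at (60*\i:2.8) {$v_\i$};
  \draw (u\i)--(m\i)--(v\i);}
\draw (u0)--(u1)--(u2)--(u3)--(u4)--(u5)--(u0);
\draw (v0)--(v1)--(v2)--(v3)--(v4)--(v5)--(v0);
\end{tikzpicture}
\caption{The graph $Q$.}\label{fig:Q}
\end{figure}

\begin{lemma}
The graphs $Q_{20}$, $Q'_{20}$, $Q_{24}$ and $Q_{32}$ are gapped.
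\end{lemma}

\begin{proof}
We write the block of $A^2-I$ containing $u_0$ as a Gram matrix, using roots of
$E_8$ in the manner of \cite{CGSS}. Let $e_0,e_2,e_4,f_0,f_2,f_4,g,h$ be
orthonormal vectors and let $w$ be half their sum. With $i$ even throughout, send
$u_i\mapsto e_i+g$ and $v_i\mapsto e_i+h$, and continue as follows:
\[
\begin{array}{ll}
Q_{20}: & m_{i+3}\mapsto e_{i+2}+e_{i+4},\quad q\mapsto g+h;\\
Q'_{20}: & \text{the same, with the images of $m_3$ and $q$ exchanged};\\
Q_{24}: & n_i\mapsto e_i+f_0,\quad m_3\mapsto e_2+e_4,\quad
          m_5\mapsto w-e_2-f_2,\quad m_1\mapsto w-e_4-f_4;\\
Q_{32}: & n_i\mapsto e_i+f_{i+2},\quad m_{i+3}\mapsto w-e_i-f_i,\quad
          o_{i+3}\mapsto f_{i+2}+f_{i+4},\quad q\mapsto w-g-h.
\end{array}
\]
Each image has squared length $2$, and the inner product of the images of two
distinct vertices is their number of common neighbours.
\end{proof}

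The first two graphs use the same ten vectors, so they are cospectral.

\paragraph{Quotients.}
The \emph{bipartite double} $H\times K_2$ has vertex set $V(H)\times\{0,1\}$, with
$(u,0)$ adjacent to $(v,1)$ when $uv$ is an edge of $H$. Its eigenvalues are those
of $H$ and their negatives, so it is gapped exactly when $H$ is. A \emph{folding}
of a connected bipartite graph $G$ is an involutory automorphism $\pi$ that
exchanges the colour classes and sends no vertex to a neighbour. Identifying each
$v$ with $\pi v$ gives a graph whose double is $G$. Conversely, if
$G=H\times K_2$, then changing the second coordinate is a folding with quotient $H$
(see Imrich and Pisanski \cite{IP}).

The half-turn $i\mapsto i+3$ induces foldings of $Q_{20}$ and $Q_{24}$, whose
quotients are the two truncations of $K_{3,3}$ in Table~\ref{tab}. Composing it
with $u_i\leftrightarrow v_i$ gives instead the Petersen graph and the Petersen
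graph with one vertex truncated. In particular $Q_{20}$ is the Desargues graph.

For $T(4,4)$ we use a Cayley sum graph, as in \cite{DGMS}. Let
$\{s_1,s_2,s_3\}=\{t+t',\,2t+t',\,t+2t'\}$, and join two elements of $\Z_4^2$ when
their sum is some $s_i$. The set of the $s_i$ is a translate of $\{0,t,t'\}$, so
this graph has double $T(4,4)$. Since $s_1+s_2+s_3=0$, each $a\in2\Z_4^2$ gives a
triangle with vertices $a-s_i$. Their outside neighbours $a+2s_i$ are the other
three elements of $2\Z_4^2$. So the graph is the cube with one colour class
truncated.

This proves that every graph in Theorem~\ref{main} is gapped. For later use we
record two counts, read off from the constructions.
\begin{equation}\label{eq:hex}
\begin{minipage}{0.85\textwidth}
In $Q_{24}$, each $m_i$ lies in six hexagons and every other vertex in five.\\
In $Q_{32}$, the vertices $p,q$ lie in six hexagons, each $o_i$ in five, and every
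other vertex in four.
\end{minipage}
\end{equation}
These distinguish $Q_{24}$ and $Q_{32}$ from the tori, which are
vertex-transitive. In $Q'_{20}$ three paths of length $3$ join $u_0$ to $u_3$,
which cannot happen in the double of the Petersen graph. The non-bipartite graphs
of equal order have different numbers of triangles. So the $14$ graphs are
distinct.

\section{Proofs}

Let $G$ be a connected gapped cubic graph and put $M=A^2-I$. We use the equality
case of the inequality $\|Ax\|\ge\|x\|$.

\begin{lemma}\label{tight}
The eigenvalues of $M$ lie in $[0,8]$. If a real vector $x$ has $x^TMx=0$, that is,
$\|Ax\|=\|x\|$, then $A^2x=x$.
\end{lemma}

\begin{proof}
Each eigenvalue of $A$ has modulus between $1$ and $3$. For a positive
semidefinite matrix, $x^TMx=0$ implies $Mx=0$.
\end{proof}

\subsection{Graphs with a \texorpdfstring{$4$}{4}-cycle}\label{sec:four}

\begin{theorem}\label{four}
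If $G$ has a $4$-cycle, then $G$ is $K_4$, $\GM{k}$ or $\KS{k}$ for some $k\ge2$.
\end{theorem}

\begin{proof}
No two vertices have three common neighbours, since $A$ is invertible. Call
$P=\{u,u'\}$ a \emph{pair} if $u$ and $u'$ have two common neighbours. These two
neighbours form a pair $\sigma P\ne P$. If $v$ and $v'$ are the remaining
neighbours of $u$ and $u'$, then $A(u-u')=v-v'$, so $A(v-v')=u-u'$ by
Lemma~\ref{tight}. Hence $\tau P=\{v,v'\}$ is also a pair. Both $\sigma$ and $\tau$
are involutions, and $\sigma P\ne\tau P$.

An orbit of $\langle\sigma,\tau\rangle$ can be listed as $P_1,\dots,P_{2k}$, where
$\sigma P_{2i-1}=P_{2i}$ and $\tau P_{2i}=P_{2i+1}$, and where $\tau$ either
exchanges $P_1$ and $P_{2k}$ or fixes both. Its union is closed under taking
neighbours, so it is $V(G)$. If the pairs are disjoint, this is the definition of
$\GM{k}$ or $\KS{k}$.

Suppose instead that $\{u,u'\}$ and $\{u,u''\}$ are distinct pairs. No two vertices
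are both adjacent to all of $u,u',u''$, and $Mu=Mu'$ shows that $\{u',u''\}$ is a
pair too. So the three neighbourhoods have the form $\{a,b,c\}$, $\{a,b,d\}$,
$\{a,c,d\}$. Applying $\tau$ shows that $\{c,d\}$ and $\{b,d\}$ are pairs, so the
third neighbour $u'''$ of $d$ is adjacent to $b$ and $c$. Each of
$\{u,u',u'',u'''\}$ and $\{a,b,c,d\}$ is now the neighbourhood of the other. If
these sets are disjoint, $G$ is the cube. If not, their intersection is closed
under taking neighbours, and $G=K_4$.
\end{proof}

\subsection{Bipartite graphs of girth at least \texorpdfstring{$6$}{6}}
\label{sec:six}

In this subsection $G$ is bipartite with no $4$-cycle. Call its colour classes
\emph{points} and \emph{lines}, and identify a line with its three points. Either
class may be taken as the points. Two distinct vertices are \emph{linked}, written
$x\sim y$, if they have a common neighbour. The words ``adjacent'' and
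``neighbour'' always refer to $G$.

Let $X$ be the graph of the relation $\sim$, and let $N(x)$ be the set of six
vertices linked to $x$. The components of $X$ are the two colour classes, and
$M-2I$ is its adjacency matrix. Cliques and independent sets are taken in $X$, and
a \emph{hole} is an induced $4$-cycle of $X$.

We need three local facts. The number $16$ in the first is the order $2(r+2)$
familiar from $r$-regular exceptional graphs \cite{BCS,BCN}.

\begin{lemma}\label{claw}
Let $p$ be a point and let $a,b,c$ be three independent points in $N(p)$. Then
there are exactly $16$ points. Every other point is linked to exactly two of
$a,b,c$ if it lies in $N(p)$, and to exactly one if it does not. In particular, if
$x\sim y$, then $N(x)\cap N(y)$ does not contain three independent vertices.
\end{lemma}

\begin{proof}
Let $f=a+b+c-p$ and $g=Mf$. Then $f^TMf=2$, and the integer entries of $g$ sum to
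$16$ because $M$ has row sums $8$. Since $8M-M^2$ is positive semidefinite,
\[
16=\sum_v g_v\le\sum_v g_v^2=f^TM^2f\le8f^TMf=16.
\]
So $g$ has entries in $\{0,1\}$, and $Mg=8g$. The latter makes $g$ constant on the
points, and hence $g_v=1$ for every point $v$.
\end{proof}

\begin{lemma}\label{ears}
Let $\{a,b,c,d\}$ be a clique. Suppose that, within it, $u$ is linked to just $a,b$
and $v$ to just $c,d$. Then $u\not\sim v$, and every vertex other than these six is
linked to as many of $a,b,v$ as of $c,d,u$.
\end{lemma}

\begin{proof}
For $x=a+b+v-c-d-u$ we have $x^TMx=-2M_{uv}$. So $M_{uv}=0$ and $Mx=0$.
\end{proof}

The \emph{sides} of a hole $x_0x_1x_2x_3$ are the four common neighbours of
consecutive vertices. Each $x_i$ is adjacent to two sides and to one further vertex
$x_i'$, its \emph{outer neighbour}, which is adjacent to no other $x_j$.

\begin{lemma}\label{hole}
If $x_0x_1x_2x_3$ is a hole, then so is $x_0'x_1'x_2'x_3'$. In the new hole the
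outer neighbour of $x_i'$ is $x_i$.
\end{lemma}

\begin{proof}
Take the $x_i$ to be points. We have $A\sum(-1)^ix_i=\sum(-1)^ix_i'$, so
$A\sum(-1)^ix_i'=\sum(-1)^ix_i$ by Lemma~\ref{tight}. Thus, once the $x_i$ are
deleted, the lines $x_0',x_2'$ cover the same multiset of four points as
$x_1',x_3'$. These points are distinct, since no point is on four lines. Two lines
share at most one point, so each of $x_0',x_2'$ meets each of $x_1',x_3'$ in one of
them.
\end{proof}

There are now three cases: there is no hole, $G$ contains $Q$, or there is a hole
but no $Q$.

\begin{theorem}\label{nohole}
If there is no hole, then $G$ is the Heawood graph.
\end{theorem}

\begin{proof}
\emph{Step 1: some four points form a clique.}
Suppose not. Then, for every point $p$, the graph induced by $X$ on $N(p)$ has no
triangle and no $4$-cycle. Having six vertices, it contains an independent triple,
and Lemma~\ref{claw} shows that it is a $6$-cycle. Let $p\sim a$ and
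$N(p)\cap N(a)=\{b,c\}$. Let $a^*$ be opposite $a$ in $N(p)$, and $p^*$ opposite
$p$ in $N(a)$. Then $p^*$ is linked to none of $p,b,c$, so Lemma~\ref{claw} applied
to $b,c,a^*\in N(p)$ gives $p^*\sim a^*$. This makes $p\,a\,p^*a^*$ a hole.

\medskip\noindent
\emph{Step 2: if a clique of four points $x_1,\dots,x_4$ contains no line, then $G$
is the Heawood graph.}
Let $\ell_{ij}$ be the line through $x_i$ and $x_j$. These six lines are all the
lines through the $x_i$. They form three opposite pairs, and two non-intersecting
pairs would form a hole. So we may assume that $\ell_{12},\ell_{34}$ meet in $s$
and that $\ell_{13},\ell_{24}$ meet in $t$. Let $u$ and $v$ be the third points of
$\ell_{14}$ and $\ell_{23}$.

Suppose that $u\ne v$. By Lemma~\ref{ears}, $u\not\sim v$, and $s$ is linked to
both or neither of them. So the third line through $s$ contains neither. That line,
$\ell_{14}$ and $\ell_{23}$ are then independent in
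$N(\ell_{12})\cap N(\ell_{34})$, contrary to Lemma~\ref{claw}. Hence $u=v$.

Now $s,t,u\in N(x_1)\cap N(x_2)$, so two of them are linked; say $\{s,t,w\}$ is a
line. If $w\ne u$, then Lemma~\ref{ears} applies to $\{s,t,x_1,x_2\}$ with $w$ and
$u$. But $x_3$ is linked to all of $s,t,u$ and to only two of $x_1,x_2,w$. So
$w=u$, and we have the Fano plane.

\medskip\noindent
\emph{Step 3: such a clique exists.}
Suppose that every clique of four points contains a line. Then no five points form
a clique, since five points contain at most two lines and deleting a suitable point
destroys them all. In this step numerals are names of points.

By Step 1 there is a clique consisting of a line $\{1,2,4\}$ and a point $3$. Let
the lines through $3$ be $\{0,1,3\}$, $\{2,3,5\}$, $\{3,4,6\}$. One of $0,5,6$ is
linked to two of $1,2,4$. This follows from Lemma~\ref{claw} if $0,5,6$ are
independent, and if, say, $5\sim6$, it follows because the cycle $2\,5\,6\,4$ has a
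chord. By symmetry we may assume that there is a line $\{4,5,7\}$.

Since $\{1,\dots,5\}$ is not a clique, $1\not\sim5$. As
$1,5,6\in N(3)\cap N(4)$, Lemma~\ref{claw} gives $6\sim1$ or $6\sim5$. The
relabelling $(3\,4)(1\,5)(0\,7)$ preserves our five lines, so we may assume
$6\sim5$. We now have all the lines through $3$, $4$ and $5$:
\begin{equation}\label{eq:strip}
\{0,1,3\},\quad\{1,2,4\},\quad\{2,3,5\},\quad\{3,4,6\},\quad\{4,5,7\},\quad
\{5,6,8\}.
\end{equation}
We claim that any such system of lines has the following property.
\begin{itemize}
\item[$(*)$] We have $1\not\sim6$, and the third lines through $1$ and $6$ can be
written $\{1,y,y'\}$ and $\{6,z,z'\}$ so that the other two lines through $8$ are
$\{8,y,z\}$ and $\{8,y',z'\}$.
\end{itemize}
Indeed, $1\not\sim5$ and $2\not\sim6$, as no five points form a clique. So
$1\not\sim6$, or $1\,2\,5\,6$ would be a hole. Also $8\ne1$, and therefore
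$8\notin N(4)=\{1,2,3,5,6,7\}$. If $8\sim3$, then $8=0$ and $1\,4\,5\,8$ is a hole.
So Lemma~\ref{ears} applies to $\{3,4,5,6\}$ with $1$ and $8$. Outside these six
points, the sets $N(3)$, $N(4)$, $N(5)$, $N(6)$, $N(1)$ are respectively
\[
\{0,2\},\quad\{2,7\},\quad\{2,7\},\quad\{z,z'\},\quad\{0,2,y,y'\}.
\]
Hence $N(8)=\{5,6,y,y',z,z'\}$. As $y$ and $y'$ already share a line, $(*)$
follows.

Since $2,6,7\in N(4)\cap N(5)$, we have $7\sim6$ or $7\sim2$. If $7\sim6$, we may
take $z=7$. Then $1\notin N(7)=\{4,5,6,z',8,y\}$ and $y\notin N(4)$, so
$1\,4\,7\,y$ is a hole.

Thus $7\not\sim6$ and there is a line $\{2,7,9\}$. As $6$ is linked to none of
$1,2,7$, neither $z$ nor $z'$ lies in $N(4)$. So neither is linked to $1$ or $7$,
since that would give a hole through $4$ and $6$. The relabelling
$(2\,5\,3)(1\,7\,6)(0\,9\,8)$ permutes $\{2,7,9\}$ and the lines
\eqref{eq:strip}, so $(*)$ also holds with $7,1,0$ in place of $1,6,8$. The lines
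through $y$ are therefore $\{1,y,y'\}$, $\{8,y,z\}$ and $\{0,y,w\}$ for some
$w\sim7$. Each of $y',0,w$ is linked to $1$ or $7$, so none is $z'$, and
$y\not\sim z'$. Likewise $y'\not\sim z$. Then $y\,y'z'z$ is a hole, a
contradiction.
\end{proof}

\begin{theorem}\label{withQ}
If $G$ contains $Q$, then $G$ is $Q_{20}$, $Q'_{20}$, $Q_{24}$ or $Q_{32}$.
\end{theorem}

\begin{proof}
The vertices of the two hexagons have all their neighbours in $Q$. Let $n_i$ be the
third neighbour of $m_i$. As $G$ is bipartite with no $4$-cycle, either
$n_i\notin Q$ or $n_i=m_{i+3}$. The holes below can be checked from
\[
N(u_i)=\{u_{i-2},u_{i+2},m_{i-1},m_{i+1},v_i,n_i\}
\]
and the corresponding formula for $N(v_i)$.

\medskip\noindent
\emph{Case 1: two of the $n_i$ coincide.}
Say $n_1=n_5=p$, so that $p\notin Q$. Then $m_1u_2u_4m_5$ is a hole, in which
$u_2,u_4$ have outer neighbours $m_2,m_4$. These are linked by Lemma~\ref{hole}, so
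$n_2=n_4=q$ for some $q\notin Q$.

Suppose that $q\sim m_3$. Then $n_3$ is adjacent to $q$ and lies outside $Q$, so
its third neighbour $r$ is on neither hexagon. Now
$u_2,v_4,r\in N(q)\cap N(m_3)$, so $r$ is linked to $u_2$ or $v_4$ by
Lemma~\ref{claw}. This forces $r\in\{m_1,m_5\}$, and hence $n_3=n_1$. The previous
paragraph, with indices shifted by $2$, gives $n_0=n_4$. But then $q$ has four
neighbours $m_0,m_2,m_4,p$.

So $q\,u_2m_3v_4$ is a hole. Its outer neighbours are $q',u_1,n_3,v_5$, where $q'$
is the third neighbour of $q$. By Lemma~\ref{hole} these form a hole whose sides at
$u_1$ are $u_0$ and $m_1$. Since $q'$ and $n_3$ are on neither hexagon,
$\{q',n_3\}=\{m_0,p\}$. The two possibilities give $Q_{20}$ and $Q'_{20}$.

\medskip\noindent
\emph{Case 2: the $n_i$ are distinct.}
Now no two of the $m_i$ are linked. Since
$m_{i-1},m_{i+1},n_i\in N(u_i)\cap N(v_i)$, Lemma~\ref{claw} shows that $n_i$ is
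linked to $m_{i-1}$ or $m_{i+1}$. So each $n_i$ lies outside $Q$ and is adjacent to
$n_{i-1}$ or $n_{i+1}$.

Suppose that some $n_i$, say $n_0$, is adjacent to both. Then $n_5u_5u_1n_1$ is a
hole, with outer neighbours $n_5',u_4,u_2,n_1'$. In the hole that these form, the
sides at $u_2$ are $u_3$ and $m_2$. So $n_1'$ is adjacent to $m_2$, which gives
$n_1'=n_2$. Thus $n_1$ is adjacent to both $n_0$ and $n_2$. Repeating the argument
gives the hexagon $n_0\dots n_5$, and $G=Q_{24}$.

Otherwise we may assume that the edges of the form $n_in_{i+1}$ are just
$n_0n_1,n_2n_3,n_4n_5$. Let $o_i$ be the third neighbour of $n_i$, and take $u_0$
to be a point. The points $u_2,m_5,n_0\in N(u_0)$ are independent, so there are
$16$ points by Lemma~\ref{claw}. Twelve are among the $u_i,v_i,m_i,n_i$; call the
other four \emph{new}. A new point is not linked to $u_0$ or $u_2$, so by the same
lemma it is linked to $m_5$ or $n_0$. The only candidates are $o_5$, $o_1$ and the
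two neighbours of $o_0$ other than $n_0$. These are therefore the four new points.

The same holds with indices shifted by $2$ or $4$. So the new points are
$o_1,o_3,o_5$ and one more point $q$, and for even $i$ the line $o_i$ is adjacent
to $o_{i+3}$ and $q$. The symmetry $i\mapsto1-i$ gives the corresponding statement
with points and lines exchanged. Hence $G=Q_{32}$.
\end{proof}

\begin{theorem}\label{tube}
If there is a hole and $G$ does not contain $Q$, then $G$ is $T(2,4)$, $T(3,1)$ or
$T(4,4)$.
\end{theorem}

\begin{proof}
We first show that the sides of any hole form a hole. By Lemma~\ref{hole} we may
write the given hole as $x_0'x_1'x_2'x_3'$ for a hole $x_0x_1x_2x_3$. Let $\ell_i$
be the side at $x_i,x_{i+1}$ and $y_i$ the side at $x_i',x_{i+1}'$. Suppose that
$y_0$ and $y_2$, say, have a common neighbour $n$. It is none of the $\ell_i$ or
$x_i'$, so it is adjacent to no $x_i$. Hence $y_0x_1x_2y_2$ is a hole, in which
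$x_1,x_2$ have outer neighbours $\ell_0,\ell_2$. By Lemma~\ref{hole} these have a
common neighbour $z$. It is not an $x_i$, and it is not a $y_i$ because $G$ is
cubic. Corresponding vertices of the hexagons
\[
x_0\,\ell_0\,x_1\,x_1'\,y_0\,x_0'\qquad\text{and}\qquad
x_3\,\ell_2\,x_2\,x_2'\,y_2\,x_3'
\]
now have the common neighbours $\ell_3,z,\ell_1,y_1,n,y_3$. This is a copy of $Q$,
a contradiction.

So there are two involutions on the set of holes: $\tau$ takes outer neighbours and
$\sigma$ takes sides. Starting from any hole of points $V_0$, define $V_j$ for
$j\in\Z$ by $V_{2j+1}=\tau V_{2j}$ and $V_{2j+2}=\sigma V_{2j+1}$. We call this
orbit a \emph{tube}. Consecutive holes are joined alternately by a perfect matching
and by an $8$-cycle. All neighbours of $V_j$ lie in the disjoint sets $V_{j-1}$ and
$V_{j+1}$.

Let $d>0$ be least such that some set $I_j=V_j\cap V_{j+d}$ is non-empty. Then
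$d=2k$ with $k\ge2$. By minimality, the neighbours of $I_j$ in $V_{j+1}$ avoid
$V_{j+d-1}$, so they lie in $I_{j+1}$. Thus $|I_j|$ is non-decreasing, and it
increases across each $8$-cycle unless it is $0$ or $4$. So $V_j=V_{j+d}$ for large
$j$, and hence for all $j$. It follows that $V_0,\dots,V_{2k-1}$ partition $V(G)$.

Label $V_0$ in cyclic order as $(0,0),(2,0),(4,0),(6,0)$. Rule \eqref{eq:torus}
then assigns labels $(i,j)$ to $V_{2j}$ and $[i,j]$ to $V_{2j+1}$. The two
labellings of $V_{2k}=V_0$ differ by a symmetry of a $4$-cycle, so
$(i,k)=(c\pm i,0)$ for a fixed sign and an integer $c\equiv k\pmod2$.

Suppose that the sign is negative. Put $f(i)=\cos(\pi(2i-c)/8)$ if $k$ is even, and
$f(i)=\sin(\pi(2i-c)/8)$ if $k$ is odd. Then $x(i,j)=(-1)^jf(i)$ is a well-defined
non-zero vector on the points. Since $f(i-1)+f(i+1)=\sqrt2f(i)$, we get
$\|Ax\|=(\sqrt2-1)\|x\|$, which is impossible. So $G=T(k,c)$. Lemma~\ref{tori}
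finishes the proof, because $T(2,2)$ has a $4$-cycle.
\end{proof}

\subsection{Non-bipartite graphs}\label{sec:nonbip}

The next result completes the proof of Theorem~\ref{main}.

\begin{theorem}
A connected non-bipartite gapped cubic graph $H$ with no $4$-cycle is one of the
five non-bipartite graphs on $10$, $12$ or $16$ vertices in Table~\ref{tab}.
\end{theorem}

\begin{proof}
The double $G=H\times K_2$ is connected and gapped and has no $4$-cycle. So it is
one of the eight graphs found in Section~\ref{sec:six}, and $H$ is its quotient by
a folding $\pi$. Note that $\pi$ preserves no edge, so it acts as the half-turn on
any cycle that it preserves.

\medskip\noindent
\emph{Case 1: $G$ has at most $20$ vertices.}
Then $H$ has $8$ or $10$ vertices. Its triangles are disjoint, so some vertex $w$
lies in none. This vertex, its neighbours $w_0,w_1,w_2$ and their six other
neighbours are distinct, so they make up $H$. The last six induce two triangles or
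a hexagon. Two triangles give $K_{3,3}$ with two vertices truncated. On a hexagon
$h_0\dots h_5$, the two neighbours of each $w_j$ are opposite or consecutive, and
the number of opposite pairs is three, one or zero. Three gives the Petersen graph,
and one gives the same truncation of $K_{3,3}$ again. In the last case we may take
$w_j$ adjacent to $h_{2j}$ and $h_{2j+1}$. Then
\[
A(h_1+h_2+w_2-h_0-h_5-w_1)=w_1-w_2,
\]
so $H$ is not gapped.

\medskip\noindent
\emph{Case 2: $G$ is $Q_{24}$ or $Q_{32}$.}
In $Q_{32}$, the counts \eqref{eq:hex} show that $\pi$ preserves $\{p,q\}$. It
therefore permutes the three edges $o_io_{i+3}$ and preserves one of them, which is
impossible. In $Q_{24}$, they show that $\pi$ permutes the $m_i$. It therefore
permutes the three hexagons left by deleting the $m_i$, and acts on one of them as
the half-turn. This determines $\pi$ on the $m_i$, and the only remaining choice is
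whether it exchanges the other two hexagons. The three hexagons play symmetric
roles, so we obtain the two quotients of Section~\ref{sec:sporadic}.

\medskip\noindent
\emph{Case 3: $G$ is $T(3,1)$ or $T(4,4)$, arising from Theorem~\ref{tube}.}
In $T(3,1)$, points of $\Z_{12}$ are linked when they differ by $\pm1,\pm2,\pm3$,
and the only hole through $0$ is $\{0,3,6,9\}$. In $T(4,4)$ the differences are
$\pm t,\pm t',\pm(t-t')$, and the holes through $0$ are the three subgroups
$\langle t\rangle,\langle t'\rangle,\langle t-t'\rangle$. Each tube partitions
$V(G)$, so there are one or three tubes, and $\pi$ preserves one of them.

As $\pi$ commutes with $\sigma$ and $\tau$ and exchanges points and lines, it
reverses this tube. So, for some $j$, it exchanges $V_j$ with $V_{j+1}$ and
$V_{j+k}$ with $V_{j+k+1}$. The half-turn of an $8$-cycle preserves colours, so
both $j$ and $j+k$ are even. Hence $k=4$, and we may take $j=0$.

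In the coordinates of this tube, $\pi(i,0)=[e\pm i,0]$ for a fixed sign and an even
$e\in\Z_8$. By \eqref{eq:torus} it follows that $\pi(i,j)=[e\pm i,-j]$ and
$\pi[i,j]=(e\pm i,-j)$ throughout. With the positive sign, $\pi^2=1$ gives $e=0$ or
$e=4$. Then $\pi(0,0)=[0,0]$ or $\pi(0,2)=[4,-2]=[0,2]$, so a vertex is sent to a
neighbour. With the negative sign, the same happens to $(0,0)$ if $e=0$ and to
$(2,0)$ if $e=4$. The remaining values $e=\pm2$ are exchanged by the automorphism
$i\mapsto-i$. So there is at most one quotient up to isomorphism, and it is the
cube with one colour class truncated.
\end{proof}

\subsection{A maximal gap set}\label{sec:gap}

The proof of Lemma~\ref{families} also gives the application in \cite{GR}, without
computing characteristic polynomials.

\begin{theorem}[Guo and Royle \cite{GR}]
No gap set properly contains $(-1,1)$.
\end{theorem}

\begin{proof}
The permutation $ST$ consists of two $k$-cycles for $\GM{k}$ and of one $2k$-cycle
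for $\KS{k}$. So for each non-real $k$th root of unity $\omega$ there is $x\ne0$
with $STx=\omega x$. The vector $Sx$ is an eigenvector of $ST$ for $\bar\omega$,
and $2S+T$ sends $x$ to $(2+\omega)Sx$ and $Sx$ to $(2+\bar\omega)x$. Hence both
graphs have the eigenvalues $\pm|2+\omega|$. For all large $k$ these meet any given
open interval in $[-3,-1]\cup[1,3]$. Every open subset of $[-3,3]$ properly
containing $(-1,1)$ contains such an interval, so by Theorem~\ref{main} only
finitely many connected cubic graphs avoid it.
\end{proof}

\section{Open problems and future work}

The classification of cubic graphs with no eigenvalues in $(-2,0)$ in \cite{GR2}
uses a computer for girth five. There $A(A+2I)$ is positive semidefinite, and it
would be interesting to know whether its null vectors can replace that computation.

One may also ask whether the subcubic classification of Huang and Jiang \cite{HJ}
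can be proved without \cite{CGSS}. Lemma~\ref{tight} holds unchanged in that
setting, but Lemma~\ref{claw} depends on $M$ having constant row sums and would
need a substitute.

\end{document}
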